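\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\JN}{{\rm JN}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\St}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The Garnett--Jones theorem without kernel bounds]{The Garnett--Jones theorem for semigroups without heat kernel bounds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

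\begin{abstract}
Chen, Duong, Li, Song and Yan showed that the distance from $f\in\BMO_L(X)$ to $L^\infty(X)$ is comparable to the John--Nirenberg constant $\e_L(f)$, provided that $X$ is doubling and $L$ is nonnegative and self-adjoint with Gaussian heat kernel bounds. We prove the difficult inequality ${\rm dist}(f,L^\infty)\le C\e_L(f)$ for every strongly continuous semigroup with $L^q$ off-diagonal decay of some positive order. Self-adjointness, analyticity and the existence of a kernel are not required. If the semigroup is bounded on $L^\infty$, a two-sided distance formula holds in the exponential norm. If it has Poisson type bounds of any order, the formula holds in the usual norm, and we determine the $K$-functional of the couple $(L^\infty,\BMO_L)$. As applications we obtain Carleson's balayage decomposition without kernel bounds, and the $L^1$ control of the area function by the nontangential maximal function under Davies--Gaffney estimates.
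\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1. Background.}
John and Nirenberg \cite{JN} showed that each $f\in\BMO(\mathbb R^n)$ satisfies, for some $\e>0$,
$$
\sup_B\frac{|\{x\in B:|f(x)-f_B|>\lambda\}|}{|B|}\le e^{-\lambda/\e}\qquad\text{for all large }\lambda .
$$
Garnett and Jones \cite{GJ1} discovered that the infimum of these $\e$ is comparable to the distance in $\BMO$ from $f$ to $L^\infty$. Their theorem can also be proved by Brownian motion \cite{V}, by averaging over dyadic grids \cite{GJ2}, or by the factorization of weights \cite{CR,J}. Jawerth and Torchinsky \cite{JT} refined it to a description of the $K$-functional of $(L^\infty,\BMO)$, and Nielsen and \v Siki\'c \cite{NS} recently extended it to averages over rectangles.

Duong and Yan \cite{DY} introduced the space $\BMO_L$, in which the role of $f_B$ is played by $e^{-r_B^2L}f$. Write $\e_L(f)$ for the corresponding John--Nirenberg constant. Chen, Duong, Li, Song and Yan \cite[Theorem 1.1]{CDLSY} proved the following result, which is the most general operator version that we know of.

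\begin{TheoremA}
Let $X$ be a doubling metric measure space. Let $L$ be a nonnegative self-adjoint operator on $L^2(X)$ whose heat kernel has a Gaussian upper bound. Then $\inf_{g\in L^\infty}\|f-g\|_{\BMO_L}\approx\e_L(f)$ for all $f\in\BMO_L(X)$.
\end{TheoremA}

Under the same hypotheses they extended Carleson's theorem \cite{C}: a compactly supported $f\in\BMO_L$ is the sum of a bounded function and the balayage of a finite Carleson measure.

These hypotheses leave out much of the theory of $\BMO_L$. The spaces of \cite{DY} were built for semigroups that need not be self-adjoint and whose kernels may decay only polynomially. In the settings of \cite{HM} and \cite{HLMMY} there are no pointwise kernel bounds at all. The purpose of this paper is to treat all these situations.

\medskip

\noindent{\bf 1.2. Main results.}
Let $(X,d)$ be a metric space with a Borel regular measure $\mu$ such that balls have finite positive measure and
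\begin{equation}\label{doub}
\mu(B(x,ar))\le Ca^n\mu(B(x,r)),\qquad x\in X,\ r>0,\ a\ge1 .
\end{equation}
A ball $B$ comes with a center and a radius $r_B$, and $\av F{p,B}=(\mu(B)^{-1}\int_B|F|^p\,d\mu)^{1/p}$. Fix $1\le q<\infty$ and $m,\delta>0$. Our standing assumptions are:
\begin{enumerate}
\item[\bf(A1)] $-L$ generates a strongly continuous semigroup $T_t=e^{-tL}$ on $L^q(X)$.
\item[\bf(A2)] For every ball $B$ and every $F\in L^q(X)$,
$$
\av{T_{r_B^m}F}{q,B}\le C\sum_{i\ge0}2^{-i\delta}\av F{q,2^iB}.
$$
\end{enumerate}
Some statements use one of two further conditions:
\begin{enumerate}
\item[\bf(A3)] $\|T_tF\|_\infty\le C\|F\|_\infty$ for all $t>0$ and $F\in L^q\cap L^\infty$.
\item[\bf(A4)] The inequality in (A2) holds with $\|T_{r_B^m}F\|_{L^\infty(B)}$ on the left.
\end{enumerate}
Clearly (A4) implies (A2) and (A3). Condition (A2) holds with $q=m=2$ and every $\delta$ if $T_t$ satisfies the Davies--Gaffney estimate
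\begin{equation}\label{DG}
\|\one_ET_t\one_{E'}\|_{L^2\to L^2}\le Ce^{-c\,d(E,E')^2/t},\qquad E,E'\subset X.
\end{equation}
Conditions (A1) and (A4) hold for every $q$ if $T_t$ is strongly continuous on $L^2$ and has a kernel with
\begin{equation}\label{Pois}
|h_t(x,y)|\le\frac{C}{\mu(B(x,t^{1/m}+d(x,y)))}\Big(1+\frac{d(x,y)}{t^{1/m}}\Big)^{-\delta}.
\end{equation}
A Gaussian bound implies \eqref{Pois} with $m=2$ and every $\delta$.

Fix $x_0\in X$, and let $\M_\beta$ be the Banach space with norm $\sum_{i\ge0}2^{-i\beta}\av F{q,B(x_0,2^i)}$. Let $\M$ be the union of the spaces $\M_\beta$ over all $\beta\ge\delta$ for which (A2) holds with $\beta$ in place of $\delta$. The semigroup extends to $\M$ by Lemma \ref{l:off}. For Gaussian bounds and $q=1$, this is the class $\M$ used in \cite{CDLSY}.

Fix an integer $M\ge1$. For $f\in\M$ and $q\le p<\infty$ put
$$
[f]_p=\sup_B\av{(I-e^{-r_B^mL})^Mf}{p,B},\qquad \|f\|_{\BMO_L}=[f]_q,\qquad \|f\|_{\JN_L}=\sup_{p\ge q}\frac{[f]_p}p .
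$$
The choice $q=M=1$ gives the norm of \cite{DY,CDLSY}. The choice $q=2$, $M>n/4$ gives the norm of \cite{HM,HLMMY}, which we use on functions in $\M$. The quantity $\|f\|_{\JN_L}$ measures the same oscillations in $\exp L$. Finally, $\e_L(f)\in[0,\infty]$ is the infimum of those $\e>0$ for which there is $\lambda_0\ge0$ such that
\begin{equation}\label{JN}
\sup_B\frac{\mu(\{x\in B:|(I-e^{-r_B^mL})^Mf(x)|>\lambda\})}{\mu(B)}\le e^{-\lambda/\e}\qquad\text{for }\lambda>\lambda_0 .
\end{equation}

Throughout, constants depend only on $q,m,\delta,M$, on \eqref{doub}, and on the constants in those of (A2)--(A4) that are assumed. In particular they do not depend on $p$.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $f\in\M$.
\begin{enumerate}
\item[(i)] If $q\le p<\infty$ and $[f]_p<\infty$, then $f=g+h$ with
$$
\|g\|_\infty+p\,\|h\|_{\BMO_L}\le C[f]_p .
$$
Consequently $\inf_{g\in L^\infty}\|f-g\|_{\BMO_L}\le C\e_L(f)$.
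\item[(ii)] If {\rm(A3)} holds, then
$$
e^{-1}\e_L(f)\le\inf_{g\in L^\infty}\|f-g\|_{\JN_L}\le C\e_L(f).
$$
\item[(iii)] If {\rm(A4)} holds, then $\|f\|_{\JN_L}\approx\|f\|_{\BMO_L}$, and hence
$$
\inf_{g\in L^\infty}\|f-g\|_{\BMO_L}\approx\e_L(f).
$$
Moreover, uniformly in $p\in[q,\infty)$,
$$
\inf_{g\in L^\infty}\big(\|g\|_\infty+p\,\|f-g\|_{\BMO_L}\big)\approx[f]_p .
$$
\end{enumerate}
\end{theorem}

Theorem A is the self-adjoint Gaussian case of (iii), with $q=M=1$ and $m=2$. The distance formula in (iii) is false under (A1)--(A3) alone (see Section 7). So the inequality in (i) cannot be reversed, and the norm in (ii) cannot be replaced by the $\BMO_L$ norm.

Our second result concerns balayage. For a sequence $\sigma=(\sigma_j)$ in $L^q_{\rm loc}(X)$ let
$$
\|\sigma\|_{\mathcal C}=\sup_B\frac1{\mu(B)}\sum_{j:\,2^{j/m}\le r_B}\int_B\av{\sigma_j}{q,B(y,2^{j/m})}\,d\mu(y).
$$
Up to a constant, this dominates the Carleson norm of the measure on $X\times(0,\infty)$ that places $\sigma_j\,d\mu$ at height $2^{j/m}$.

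\begin{theorem}\label{bal}
Assume {\rm(A1)} and {\rm(A2)} with $\delta>n(1-1/q)$. Let $q\le p<\infty$ and $\lambda>0$. Suppose that $f\in\M$, that $[f]_p\le\lambda$, and that $\av f{p,B}\le\lambda$ for all balls of sufficiently large radius. Then there are $K\in\mathbb Z$, $g$ and $(\sigma_j)_{j<K}$ such that
$$
f=g+\sum_{j<K}e^{-2^jL}\sigma_j\quad\text{in }L^1_{\rm loc}(X),\qquad \|g\|_\infty+p\,\|\sigma\|_{\mathcal C}\le C\lambda .
$$
If $f\in L^p(X)$, then $\sum_j\|\sigma_j\|_1<\infty$. If in addition $p=q>1$, then $\sigma_j\in L^q(X)$ and the series converges weakly in $L^q(X)$.
\end{theorem}

When $\mu(X)=\infty$, the condition on large balls holds for every $f\in L^p$ with bounded support. In that case the choice $p=q=1$ gives \cite[Theorem 1.2]{CDLSY} for all kernels satisfying \eqref{Pois}. Taking $p$ large gives more: the Carleson norm can be made at most $C\e$ for any $\e>\e_L(f)$.

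For an operator on $L^2(X)$ define
$$
S_Lu(x)=\Big(\int_0^\infty\av{t^2Le^{-t^2L}u}{2,B(x,t)}^2\frac{dt}t\Big)^{1/2},\qquad
\mathcal N_Lu(x)=\sup_{d(x,y)<t}\av{e^{-t^2L}u}{2,B(y,t)} .
$$

\begin{coro}\label{max}
Let $-L$ generate an analytic semigroup on $L^2(X)$. Assume that each family $(tL)^ke^{-tL}$, $k=0,1,\dots$, satisfies the bound \eqref{DG}, and that $S_L$ is bounded on $L^2(X)$. Then
$$
\|S_Lu\|_1\le C_L\|\mathcal N_Lu\|_1\qquad\text{for all }u\in L^2(X).
$$
\end{coro}

This is the difficult half of the maximal function characterization of the Hardy space $H^1_L$. It was proved for divergence form elliptic operators by Hofmann and Mayboroda \cite{HM}, and for self-adjoint operators with Gaussian bounds by Song and Yan \cite{SY1,SY2}. The corollary applies to every nonnegative self-adjoint operator satisfying \eqref{DG}, which is the full setting of \cite{HLMMY}.

\medskip

\noindent{\bf 1.3. Comments on the results and the method.}
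From \cite[Section 4]{CDLSY} we borrow the idea of building $h$ by averaging regularizations of $f$ over many stopping scales. Part (i) of Theorem \ref{main} generalizes the decomposition in \cite[Theorem 5.1]{CDLSY}. The argument there rests on pointwise bounds for $e^{-tL}f-e^{-2tL}f$, on bounds for time derivatives of the kernel, on random dyadic lattices and on the atoms of $H^1_L$. We use none of these.

The main new tool is a stopping time with fading memory (Proposition \ref{stop}). It does not involve $L$, and it controls the oscillations at all earlier stopping scales simultaneously, with a geometric loss. We absorb this loss by averaging with exponentially decaying Lipschitz weights, which also makes random lattices unnecessary. Time regularity is supplied by Steklov means, a classical device of approximation theory (see \cite{BB}).

In Theorem \ref{bal} the semigroup law replaces the iteration used in \cite{C,GJ2,CDLSY}. For the Poisson kernel this idea is due to Wilson \cite{W}. The John--Nirenberg inequality needed in Theorem \ref{main}(iii) is known in closely related forms \cite{DY,BZ,BM}; we include a short proof under our hypotheses.

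Section 2 contains preliminaries. Theorem \ref{main} is proved in three steps in Sections 3--5, and Theorem \ref{bal} and Corollary \ref{max} in Section 6. Section 7 gives examples and limitations.

\section{Off-diagonal estimates on spaces of homogeneous type}

Put $\rho=2^{1/m}$, $r_k=\rho^k$ and $B_k(z)=B(z,r_k)$, so that the radius $r_k$ corresponds to the time $2^k$. By Fubini's theorem and \eqref{doub}, for $0<r\le R$,
\begin{equation}\label{fub}
C^{-1}\int_{B(z,R)}|F|\,d\mu\le\int_{B(z,2R)}\av F{1,B(y,r)}\,d\mu(y)\le C\int_{B(z,3R)}|F|\,d\mu .
\end{equation}
In particular, a bound for $\av F{p,B}$ on all balls of one radius passes to all larger balls, with a constant independent of $p$.

An \emph{operator of level $j$} is one of the form $\cR=\int_{[0,\Lambda2^j]}T_t\,d\omega(t)$, where $\omega$ has total variation at most $\Lambda$ and $\Lambda\ge1$ depends only on $M$. A product of two such operators is again of level $j$, with a larger $\Lambda$. An exponent $s$ is \emph{admissible} if $s=q$, or if (A3) is assumed and $q\le s<\infty$.

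\begin{lemma}\label{l:off}
The semigroup extends to a strongly continuous semigroup on each of the spaces $\M_\beta$ that make up $\M$. If $\cR$ is of level $j$ and $F\in\M$, then
\begin{equation}\label{off}
\av{\cR F}{q,B_j(z)}\le C\sum_{l\ge j}\rho^{-\delta(l-j)}\av F{q,B_l(z)} .
\end{equation}
If $s$ is admissible, $a,b\ge0$, and $\av F{s,B_l(z)}\le a+b(l-j)$ for all $l\ge j$, then
\begin{equation}\label{offs}
\av{\cR F}{s,B_j(z)}\le C(a+bs).
\end{equation}
\end{lemma}

\begin{proof}
Let $F\in L^q$ and $r=t^{1/m}\le R$. Apply \eqref{fub} to $|T_tF|^q$, then (A2) on each ball $B(y,r)$, and then Minkowski's inequality. The terms with $2^ir\le R$ are controlled by \eqref{fub}, and the others by \eqref{doub}. This gives
\begin{equation}\label{off1}
\av{T_tF}{q,B(z,R)}\le C\av F{q,B(z,4R)}+C\sum_{i\ge0}\Big(\frac r{2^iR}\Big)^{\delta}\av F{q,B(z,2^iR)} .
\end{equation}
Use this with $\beta$ in place of $\delta$, $z=x_0$, $R=2^l$ and $t\le1$. Multiplying by $2^{-l\beta}$ and summing over $l\ge0$, we see that the operators $T_t$, $t\le1$, are uniformly bounded in the norm of $\M_\beta$. Since $L^q$ embeds continuously and densely in $\M_\beta$, the first assertion follows.

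The truncations $F\one_{B(x_0,R)}$ converge to $F$ in $\M_\beta$. Hence \eqref{off1} extends to all $F\in\M$, as do (A3) and (A4) when they are assumed. Taking $R=\Lambda^{1/m}r_j$ in \eqref{off1} gives \eqref{off}.

Let $\tau$ be the finite measure with density $\sum_{l\ge j}\rho^{-\delta(l-j)}\mu(B_l(z))^{-1}\one_{B_l(z)}$. By \eqref{off} and H\"older's inequality,
$$
\av{\cR F}{s,B_j(z)}\le C\|F\|_{L^s(\tau)}
$$
for $s=q$. Under (A3) this also holds for $s=\infty$, and so for all $s\ge q$ by the Riesz--Thorin theorem, with a uniform constant. Now \eqref{offs} follows from $(\sum_{i\ge0}\rho^{-\delta i}i^s)^{1/s}\le Cs$.
\end{proof}

By \eqref{fub}, \eqref{doub} and \eqref{offs} we have
\begin{gather}
\av{(I-T_t)^Mf}{p,B}\le C[f]_p\qquad\text{if }0\le t\le\Lambda r_B^m,\label{small}\\
[g]_s\le C\|g\|_\infty\qquad\text{if $s$ is admissible.}\label{bdd}
\end{gather}

For each $k\in\mathbb Z$, a maximal $r_k$-separated set gives a countable Borel partition $\D_k$ of $X$ whose cells satisfy $B(x_Q,r_k/2)\subset Q\subset B(x_Q,r_k)$. The partitions need not be nested. For $Q\in\D_k$ put $Q^*=B(x_Q,5r_k)$. By \eqref{doub} we can fix $C_1\ge1$ with the following two properties.
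\begin{enumerate}
\item[(D1)] $\mu(Q^*)\le C_1\mu(Q)$ for every cell $Q$.
\item[(D2)] If $W\ge0$ has mean at most $1$ on each cell of $\D_{k+1}$, then it has mean at most $C_1$ on each cell of $\D_k$ and on each ball of radius at least $r_k$.
\end{enumerate}

\section{Proof of Theorem \ref{main}: step one}

In this section we construct the stopping scales. Given families $\St_k\subset\D_k$, let $E_k=\bigcup_{Q\in\St_k}Q$ and
$$
\nu_k(x)=\min\Big\{1,\Big(2-\frac{d(x,E_k)}{r_k}\Big)_+\Big\},\qquad \chi_k=\one_{\{x:\,d(x,E_k)<3r_k\}} .
$$
Both functions are zero if $E_k$ is empty. Note that $\nu_k\le\chi_k$, and that $\chi_k(z)=1$ implies $B_k(z)\subset Q^*$ for some $Q\in\St_k$. Put $\kappa=\log(2C_1)$.

\begin{proposition}\label{stop}
Let $K\in\mathbb Z$. For $k\le K$ let $Y_k\ge0$ satisfy $\av{Y_k}{1,B}\le1$ whenever $r_B\ge r_k$. Then there are families $\St_k\subset\D_k$, $k\le K$, with $\St_K=\D_K$ and the following properties.
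\begin{enumerate}
\item[(i)] If $j\le K$ and $r_B\ge r_j$, then
$$
\sum_{k\le j}\ \sum_{Q\in\St_k,\ Q^*\cap B\ne\emptyset}\mu(Q^*)\le C\mu(B).
$$
Also $\sum_{k<K}\sum_{Q\in\St_k}\mu(Q^*)\le\int_XY_K\,d\mu$.
\item[(ii)] If $\chi_k(z)=1$, then for every $l\in\mathbb Z$,
$$
\av{Y_k}{1,B_l(z)}\le C\exp\Big(\kappa\sum_{l<i<k}\nu_i(z)\Big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $W_{K-1}=Y_K$. For $k=K-1,K-2,\dots$ define successively
$$
\St_k=\{Q\in\D_k:\av{W_k}{1,Q}>4C_1\},\qquad W_{k-1}=e^{-\kappa\one_{E_k}}W_k+\one_{E_k^*}Y_k,
$$
where $E_k^*=\bigcup_{Q\in\St_k}Q^*$. Thus $W_k$ records the functions $Y_i$ from earlier stops, and each new stop discounts the record.

We claim that $\av{W_{k-1}}{1,Q}\le8C_1$ for all $Q\in\D_k$ and $k\le K$. By (D1), $\av{Y_k}{1,Q}\le C_1$ for $Q\in\D_k$, which settles the case $k=K$. If the claim holds for $k+1$, then $\av{W_k}{1,Q}\le8C_1^2$ for $Q\in\D_k$ by (D2). Hence $e^{-\kappa\one_{E_k}}W_k$ has mean at most $4C_1$ on $Q$, whether or not $Q$ is selected. The claim follows for $k$. By (D2) again,
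\begin{equation}\label{W}
\av{W_k}{1,B}\le8C_1^2\qquad\text{if }k<K\text{ and }r_B\ge r_k .
\end{equation}

We prove (ii). For $l\ge k$ it is the hypothesis. Let $l<k$. Then $B_l(z)\subset E_k^*$. If $i>l$ and $E_i$ meets $B_l(z)$, then $\nu_i(z)=1$. So on $B_l(z)$ the recursion gives
$$
W_l\ge Y_k\exp\Big(-\kappa\sum_{l<i<k}\one_{E_i}\Big)\ge Y_k\exp\Big(-\kappa\sum_{l<i<k}\nu_i(z)\Big),
$$
and (ii) follows from \eqref{W}.

We prove (i). The cells of $\D_K$ are disjoint, so if $j=K$ the level $K$ contributes at most $C\mu(B)$. We may therefore assume $j<K$. Let $z$ be the center of $B$, and put
$$
\Omega_k=B(z,r_B+Dr_k),\qquad D=6/(1-\rho^{-1}).
$$
Let $\St_k'$ consist of the $Q\in\St_k$ for which $Q^*$ meets $\Omega_{k-1}$. Since $Dr_{k-1}+6r_k=Dr_k$, these cells lie in $\Omega_k$. For each of them,
$$
(1-e^{-\kappa})\int_QW_k\,d\mu\ge2C_1\mu(Q)\ge2\mu(Q^*),\qquad\int_{Q^*}Y_k\,d\mu\le\mu(Q^*).
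$$
It follows that
$$
\int_{\Omega_{k-1}}W_{k-1}\,d\mu\le\int_{\Omega_k}e^{-\kappa\one_{E_k}}W_k\,d\mu+\sum_{Q\in\St_k'}\mu(Q^*)\le\int_{\Omega_k}W_k\,d\mu-\sum_{Q\in\St_k'}\mu(Q^*).
$$
Summing over $k\le j$ and using \eqref{W}, we get
$$
\sum_{k\le j}\sum_{Q\in\St'_k}\mu(Q^*)\le\int_{\Omega_j}W_j\,d\mu\le C\mu(B).
$$
Since $B\subset\Omega_{k-1}$ for all $k$, this is the first assertion. If $Y_K$ is integrable, the same computation with $\Omega_k=X$ and $j=K-1$ gives the second.
\end{proof}

\begin{lemma}\label{count}
Let $N_j=\sum_{k\le j}\chi_k$, where $j\le K$. Then $\av{N_j}{s,B}\le Cs$ for $s\ge1$ and $r_B\ge r_j$. In particular $N_K<\infty$ almost everywhere.
\end{lemma}

\begin{proof}
For an integer $a\ge1$ we have $N_j^a\le a!\sum_{j\ge k_1\ge\dots\ge k_a}\chi_{k_1}\cdots\chi_{k_a}$. Hence $\int_BN_j^a\,d\mu\le a!\sum\mu(Q_a^*)$, where the sum is over all such indices and all $Q_i\in\St_{k_i}$ for which $Q_1^*$ meets $B$ and each $Q_{i+1}^*$ meets $Q_i^*$. Apply Proposition \ref{stop}(i) to the balls $Q_{a-1}^*,\dots,Q_1^*,B$ in turn. The result is $\int_BN_j^a\,d\mu\le a!\,C^a\mu(B)$, which proves the lemma.
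\end{proof}

\section{Proof of Theorem \ref{main}: step two}

In this section we decompose $f$ on all scales below a given one. Fix $K\in\mathbb Z$, $q\le p<\infty$ and $\lambda>0$, and suppose that $[f]_p\le\lambda$. Put
$$
\e=\lambda/p,\qquad \gamma=2\kappa/p .
$$

Let $\cA_t=t^{-1}\int_0^tT_u\,du$. The semigroup law gives
$$
(I-T_t)\cA_u=(t/u)\,\cA_t(I-T_u).
$$
With $c_a=(-1)^{a+1}\binom Ma$, define for $k\le K$
$$
U_k=\sum_{a=1}^Mc_a\cA_{a2^k}^Mf,\qquad Z_k=\sum_{a=1}^Mc_aa^{-M}(I-T_{a2^k})^Mf,\qquad F_k=f-U_k .
$$
By the binomial theorem,
$$
F_k=2^{-kM}\int_{[0,2^k]^M}(I-T_{u_1+\dots+u_M})^Mf\,du .
$$
Together with \eqref{small}, these identities give a constant $C_0\ge1$ such that
\begin{equation}\label{FUZ}
\begin{gathered}
f=F_k+U_k,\qquad(I-T_t)^MU_k=(2^{-k}t)^M\cA_t^MZ_k\quad(t>0),\\
\av{|F_k|+|Z_k|}{p,B}\le C_0\lambda\quad(r_B\ge r_k).
\end{gathered}
\end{equation}
Only \eqref{FUZ} is used in the rest of this section.

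Apply Proposition \ref{stop} to $Y_k=((|F_k|+|Z_k|)/(C_0\lambda))^p$. Put $\varphi_K=1$, and $\varphi_k=1-e^{-\gamma\nu_k}$ for $k<K$. Thus $0\le\varphi_k\le\gamma\chi_k$ for $k<K$. For $j<k\le K$ let
$$
\pi_{j,k}=\exp\Big(-\gamma\sum_{j<i<k}\nu_i\Big),\qquad w_{j,k}=\varphi_k\pi_{j,k}.
$$
With the convention $\pi_{j,K+1}=0$ we have $w_{j,k}=\pi_{j,k}-\pi_{j,k+1}$, and $\pi_{j,j+1}=1$. Since $(a-b)/\sqrt a\le2(\sqrt a-\sqrt b)$ for $a>0$ and $0\le b\le a$, it follows that
\begin{equation}\label{sumw}
\sum_{k=j+1}^Kw_{j,k}=1,\qquad\sum_{k=j+1}^Kw_{j,k}\,\pi_{j,k}^{-1/2}\le2 .
\end{equation}
By Proposition \ref{stop}(ii) and the choice of $\gamma$,
\begin{equation}\label{key}
\av{|F_k|+|Z_k|}{p,B_l(z)}\le C\lambda\,\pi_{j,k}(z)^{-1/2}\qquad\text{if }\chi_k(z)=1,\ j<k\le K,\ l\ge j.
\end{equation}
The condition $\chi_k(z)=1$ holds whenever $w_{j,k}(z)\ne0$.

For $j<K$ define
$$
H_j(x)=\sum_{k=j+1}^Kw_{j,k}(x)U_k(x),\qquad H_j^z(x)=\sum_{k=j+1}^Kw_{j,k}(z)U_k(x).
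$$
Thus $H_j^z$ is $H_j$ with its weights frozen at $z$. Note that $H_{K-1}=H_{K-1}^z=U_K$, and put $H_j=H_j^z=U_K$ for $j\ge K$ as well. Let $b_j=H_{j-1}-H_j$. Then $b_j=0$ for $j\ge K$, while for $j<K$
\begin{equation}\label{rec}
b_j=\varphi_j(U_j-H_j),\qquad H^z_{j-1}-H_j^z=\varphi_j(z)(U_j-H_j^z).
\end{equation}

\begin{lemma}\label{l:H}
For all $z\in X$ and all integers $j\le l$,
\begin{align}
\av{H_j-H_j^z}{p,B_j(z)}&\le C\e\sum_{j<k<K}\rho^{j-k}\chi_k(z),\label{H1}\\
\av{H_j^z-H_l^z}{p,B_l(z)}&\le C\e\sum_{j<k\le l,\ k<K}\chi_k(z).\label{H2}
\end{align}
If $j<K$, then $b_j=0$ wherever $\chi_j=0$, and
\begin{equation}\label{H3}
\av{f-H_j}{p,B}\le C\lambda,\qquad\av{b_j}{p,B}\le C\e\qquad\text{for }r_B\ge r_j .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $j<K$. Since $f-H_j^z=\sum_kw_{j,k}(z)F_k$, the bounds \eqref{sumw} and \eqref{key} give
\begin{equation}\label{H0}
\av{f-H_j^z}{p,B_l(z)}\le C\lambda\qquad(l\ge j).
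\end{equation}
Hence $U_k-H_k^z=(f-H_k^z)-F_k$ satisfies $\av{U_k-H_k^z}{p,B_l(z)}\le C\lambda$ for $k\le l$, $k<K$. Summing the second identity in \eqref{rec} proves \eqref{H2}.

Let $a_j(z)$ denote the sum in \eqref{H1}; it is bounded by a constant. Let $y\in B_j(z)$ and $j<i<K$. The function $\nu_i$ is $r_i^{-1}$-Lipschitz, and it vanishes on $B_i(z)$ if $\chi_i(z)=0$. Therefore $|\nu_i(y)-\nu_i(z)|\le\rho^{j-i}\chi_i(z)$. Since $\gamma\le2\kappa$, we deduce
$$
|\pi_{j,k}(y)-\pi_{j,k}(z)|\le C\gamma a_j(z)\pi_{j,k}(z),\qquad\pi_{j,k}(y)\le C\pi_{j,k}(z).
$$
Also $|\varphi_k(y)-\varphi_k(z)|\le\gamma\rho^{j-k}\chi_k(z)$ for $k<K$, and $\varphi_K$ is constant. Consequently
$$
|w_{j,k}(y)-w_{j,k}(z)|\le C\gamma\big(a_j(z)w_{j,k}(z)+\one_{\{k<K\}}\rho^{j-k}\chi_k(z)\pi_{j,k}(z)\big).
$$
The weights sum to $1$ at every point, so
$$
H_j(y)-H_j^z(y)=-\sum_{k=j+1}^K\big(w_{j,k}(y)-w_{j,k}(z)\big)F_k(y).
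$$
Now \eqref{H1} follows from \eqref{key} and \eqref{sumw}.

The first bound in \eqref{H3} follows from \eqref{H1}, \eqref{H0} and \eqref{fub}. The remaining assertions follow from it, because $|b_j|\le\gamma\chi_j(|F_j|+|f-H_j|)$.
\end{proof}

\begin{lemma}\label{l:frozen}
Let $j<K$ and $0<t\le2^j$. Let $\cR$ be of level $j$ and let $s\le p$ be admissible. Then
$$
\av{\cR(I-T_t)^MH_j^z}{s,B_j(z)}\le C\e\sum_{j<k<K}2^{j-k}\chi_k(z)+C\lambda2^{j-K}.
$$
The last term can be omitted if $Z_K=0$.
\end{lemma}

\begin{proof}
By \eqref{FUZ},
$$
\cR(I-T_t)^MH_j^z=\sum_{k=j+1}^Kw_{j,k}(z)(2^{-k}t)^M\,\cR\cA_t^MZ_k .
$$
The operator $\cR\cA_t^M$ is of level $j$. By \eqref{key} and \eqref{offs} with $b=0$, the $k$-th term contributes at most $C\lambda\varphi_k(z)2^{j-k}$.
\end{proof}

\begin{proposition}\label{local}
The limit $h_K=\lim_{j\to-\infty}H_j$ exists almost everywhere, and $\|f-h_K\|_\infty\le C\lambda$. If $s$ is admissible, $2s\le p$, and $r_{j-1}<r_B\le r_j$ with $j<K$, then
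$$
\av{(I-T_{r_B^m})^Mh_K}{s,B}\le C(s\e+\lambda2^{j-K}).
$$
\end{proposition}

\begin{proof}
Let $z$ be a Lebesgue point of every $Y_k$ with $N_K(z)<\infty$; almost every point is of this kind. Choose $j<K$ so that $\chi_i(z)=0$ for all $i\le j$. Then $H_l(z)=H_j(z)$ for all $l\le j$. Letting $l\to-\infty$ in Proposition \ref{stop}(ii) gives $|F_k(z)|\le C\lambda\pi_{j,k}(z)^{-1/2}$ whenever $\chi_k(z)=1$. By \eqref{sumw},
$$
|f(z)-h_K(z)|\le\sum_kw_{j,k}(z)|F_k(z)|\le C\lambda .
$$
In particular $h_K\in\M$.

Next let $l\in\mathbb Z$ and $l'=\min\{l,K-1\}$. At each point the sum $h_K-H_l=\sum_{k\le l'}b_k$ has at most $N_{l'}$ nonzero terms. Hence
$$
|h_K-H_l|\le N_{l'}\Big(\sum_{k\le l'}|b_k|^{2s}\Big)^{1/(2s)} .
$$
The function $b_k$ vanishes outside $E_k^*$. Since $2s\le p$, \eqref{H3} gives $\int_{Q^*}|b_k|^{2s}\,d\mu\le(C\e)^{2s}\mu(Q^*)$ for $Q\in\St_k$. By H\"older's inequality, Lemma \ref{count} and Proposition \ref{stop}(i),
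$$
\av{h_K-H_l}{s,B_l(z)}\le Cs\e\qquad\text{for all }z\in X.
$$

Now let $B$ and $j$ be as in the statement, and let $z$ be the center of $B$. For $l\ge j$ write
$$
h_K-H_j^z=(h_K-H_l)+(H_l-H_l^z)+(H_l^z-H_j^z).
$$
The last estimate, \eqref{H1} and \eqref{H2} give
$$
\av{h_K-H_j^z}{s,B_l(z)}\le C\e(s+l-j).
$$
By \eqref{offs}, $\av{(I-T_{r_B^m})^M(h_K-H_j^z)}{s,B_j(z)}\le Cs\e$. Lemma \ref{l:frozen} with $\cR=I$ controls $(I-T_{r_B^m})^MH_j^z$. Since $B\subset B_j(z)$ and the two balls have comparable measures, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}: step three}

We now let $K\to\infty$.

\begin{theorem}\label{global}
Let $q\le p<\infty$, $f\in\M$ and $[f]_p\le\lambda$. Then there is $g$ with $\|g\|_\infty\le C\lambda$ such that
$$
[f-g]_s\le C\,\frac sp\,\lambda\qquad\text{for all admissible }s\le p .
$$
\end{theorem}

\begin{proof}
If $\lambda=0$, take $g=0$. Otherwise the functions $g_K=f-h_K$ of Proposition \ref{local} satisfy $\|g_K\|_\infty\le C\lambda$. Since $L^1(X)$ is separable, they have a weak-$*$ limit $g$ along a sequence $K\to\infty$, and $\|g\|_\infty\le C\lambda$.

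Let $f\in\M_\beta$. The convergence $g_K\to g$ is weak in $L^q$ of every ball, and the $\M_\beta$ norm of $g_K\one_{X\setminus B(x_0,R)}$ tends to $0$ as $R\to\infty$, uniformly in $K$. So $g_K\to g$ weakly in $\M_\beta$. For fixed $B$, $s$ and $c$, the set
$$
\{G\in\M_\beta:\av{(I-T_{r_B^m})^MG}{s,B}\le c\}
$$
is convex, and it is closed by Lemma \ref{l:off} and Fatou's lemma. Hence it is weakly closed. Proposition \ref{local} now gives $[f-g]_s\le Cs\lambda/p$ when $2s\le p$.

If $p/2<s\le p$, then \eqref{bdd} gives $[f-g]_s\le\lambda+C\|g\|_\infty\le Cs\lambda/p$.
\end{proof}

The next statement is the John--Nirenberg inequality; compare \cite{DY,BZ,BM}.

\begin{proposition}\label{p:JN}
If {\rm(A4)} holds, then $[f]_s\le Cs[f]_q$ for all $f\in\M$ and $s\ge q$.
\end{proposition}

\begin{proof}
We may assume $0<\lambda:=[f]_q<\infty$. Given a ball $B$, choose $K$ with $r_{K-1}<r_B\le r_K$. Put $t_K=r_B^m$, and $t_k=2^k$ for $k<K$. Let
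$$
P_k=I-(I-T_{t_k})^M,\qquad G_k=f-P_kf .
$$
The operator $P_k$ is a linear combination of $T_{t_k},\dots,T_{Mt_k}$. So for each $G\in\M$, (A4) gives
\begin{equation}\label{ptw}
|P_kG(z)|\le C\sup_{l\ge k}\av G{q,B_l(z)}\qquad\text{for a.e. }z .
\end{equation}
By \eqref{small} we may apply Proposition \ref{stop} to $Y_k=|G_k|^q/(C\lambda)^q$.

For almost every $z$, the indices $k$ with $\chi_k(z)=1$ form a finite list with $N_K(z)$ members, the largest being $K$. Let $k>k'$ be consecutive members. Then $\nu_i(z)=0$ for $k'<i<k$, so Proposition \ref{stop}(ii) gives $\av{G_k}{q,B_l(z)}\le C\lambda$ for all $l\ge k'$. Also $\av{G_{k'}}{q,B_l(z)}\le C\lambda$ for $l\ge k$, by \eqref{small}. Since $P_k$ and $P_{k'}$ commute,
$$
G_k-G_{k'}=P_{k'}G_k-P_kG_{k'} .
$$
Thus $|G_k(z)-G_{k'}(z)|\le C\lambda$ by \eqref{ptw}. For the smallest member $k$ of the list, Proposition \ref{stop}(ii) and Lebesgue's differentiation theorem give $|G_k(z)|\le C\lambda$. Therefore $|G_K|\le C\lambda N_K$ almost everywhere, and Lemma \ref{count} yields $\av{G_K}{s,B}\le Cs\lambda$.
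\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use two elementary facts. First, integrating \eqref{JN} and using $\Gamma(s+1)\le s^s$, we see that \eqref{JN} implies
\begin{equation}\label{mom}
[f]_s\le\lambda_0+s\e\qquad(s\ge q).
\end{equation}
Second, suppose that $[f]_s\le a+bs$ for all $s\ge q$, where $b>0$. By Chebyshev's inequality, the left side of \eqref{JN} is at most $e^{-s}$ when $\lambda=e(a+bs)$. Hence $\e_L(f)\le eb$.

(i) The decomposition is the case $s=q$ of Theorem \ref{global}. If \eqref{JN} holds, then by \eqref{mom} the distance from $f$ to $L^\infty$ is at most $C(\lambda_0+p\e)/p$. Let $p\to\infty$.

(ii) For $g\in L^\infty$, \eqref{bdd} gives $[f]_s\le C\|g\|_\infty+s\|f-g\|_{\JN_L}$ for all $s\ge q$. This proves the lower bound. For the upper bound, suppose that \eqref{JN} holds and put $p=\max\{q,\lambda_0/\e\}$. By \eqref{mom}, $[f]_s\le2s\e$ for $s\ge p$. Theorem \ref{global} with $\lambda=2p\e$ provides $g$ with $\|g\|_\infty\le Cp\e$ and $[f-g]_s\le Cs\e$ for $q\le s\le p$. For $s>p$, \eqref{bdd} gives $[f-g]_s\le2s\e+Cp\e\le Cs\e$. Thus $\|f-g\|_{\JN_L}\le C\e$.

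(iii) The two seminorms are equivalent by Proposition \ref{p:JN}, so the distance formula follows from (ii). By \eqref{bdd} and Proposition \ref{p:JN}, $[f]_p\le C\|g\|_\infty+Cp\|f-g\|_{\BMO_L}$ for every $g\in L^\infty$. The opposite inequality for the infimum is (i).
\end{proof}

\section{Proofs of Theorem \ref{bal} and Corollary \ref{max}}

\begin{proof}[Proof of Theorem \ref{bal}]
Choose $K$ so that $\av f{p,B}\le\lambda$ whenever $r_B\ge r_K$. We repeat the construction of Section 4 with one change: at the top level we take $F_K=f$ and $U_K=Z_K=0$. Then \eqref{FUZ} still holds, so all results of that section apply, and now $H_{K-1}=0$. Put $g=f-h_K$. By Proposition \ref{local}, $\|g\|_\infty\le C\lambda$.

Let $P_j=I-(I-T_{2^j})^M$, and introduce the polynomials
$$
\psi_1(x)=\frac{1-(1-x)^M}x,\qquad\psi_2(x)=\frac{(1+x)^M-1}x .
$$
Since $T_{2^{j+1}}=T_{2^j}^2$, we have
$$
P_j=T_{2^j}\psi_1(T_{2^j}),\qquad P_j-P_{j+1}=T_{2^j}\psi_2(T_{2^j})(I-T_{2^j})^M .
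$$
For $j<K$ define
$$
\sigma_j=\psi_1(T_{2^j})b_j+\psi_2(T_{2^j})(I-T_{2^j})^MH_j .
$$
Then $T_{2^j}\sigma_j=P_jH_{j-1}-P_{j+1}H_j$, and so
\begin{equation}\label{tele}
\sum_{J\le j<K}T_{2^j}\sigma_j=P_JH_{J-1}=H_J-(I-T_{2^J})^MH_J+P_Jb_J .
\end{equation}

\emph{A pointwise majorant.} For $k\le l$ and $k<K$ put
$$
\eta_{k,l}(z)=\frac1{\mu(B_l(z))}\sum_{Q\in\St_k,\ Q^*\cap B_l(z)\ne\emptyset}\mu(Q^*),
$$
and put $\eta_{k,l}=0$ for $k\ge K$. Then $\eta_{k,l}\le C$, and $\chi_k\le\eta_{k,k}$ for $k<K$. If $\eta_{k,l}(z)\ne0$, then $\eta_{k,l}(z)\ge c\rho^{-n(l-k)}$ by \eqref{doub}. So \eqref{H3} gives
\begin{equation}\label{beta}
\av{b_k}{q,B_l(z)}\le C\e\,\eta_{k,l}(z)^{1/q}\le C\e\,\rho^{n(1-1/q)(l-k)}\eta_{k,l}(z).
\end{equation}
Let $\alpha=\min\{\delta/2,\,1/2,\,m,\,\delta-n(1-1/q)\}>0$ and
$$
\Gamma_j(z)=\e\sum_{k\ge j}\sum_{l\ge k}\rho^{-\alpha(l-j)}\eta_{k,l}(z).
$$
We claim that for $j<K$ and every $\cR$ of level $j$,
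\begin{equation}\label{Gam}
\av{\cR b_j}{q,B_j(z)}+\av{\cR(I-T_{2^j})^MH_j}{q,B_j(z)}\le C\Gamma_j(z).
\end{equation}
For the first term, use \eqref{off} and \eqref{beta}. In the second term, the contribution of $H_j^z$ is at most $C\Gamma_j(z)$ by Lemma \ref{l:frozen}, because $Z_K=0$. For the rest we write, for $l\ge j$,
$$
H_j-H_j^z=\sum_{j<k\le l}b_k+(H_l-H_l^z)+(H_l^z-H_j^z).
$$
By \eqref{H1} and \eqref{H2},
$$
\av{H_j-H_j^z}{q,B_l(z)}\le\sum_{j<k\le l}\av{b_k}{q,B_l(z)}+C\e\sum_{j<k<K}\min\{1,\rho^{l-k}\}\chi_k(z).
$$
Multiply by $\rho^{-\delta(l-j)}$ and sum over $l\ge j$. The first sum contributes at most $C\Gamma_j(z)$ by \eqref{beta}. So does the second, since
$$
\sum_{l\ge j}\rho^{-\delta(l-j)}\min\{1,\rho^{l-k}\}\le C\rho^{-\alpha(k-j)} .
$$
In view of \eqref{off}, this proves \eqref{Gam}.

\emph{The Carleson condition.} Let $r_J\le r_B<r_{J+1}$. We show that
\begin{equation}\label{carl}
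\sum_{j\le J}\int_B\Gamma_j\,d\mu\le C\e\mu(B).
\end{equation}
Since $\eta_{k,l}\le C$, the terms with $l>J$ contribute at most
$$
C\e\mu(B)\sum_{j\le J<l}(l-j+1)\rho^{-\alpha(l-j)}\le C\e\mu(B).
$$
If $l\le J$, then Fubini's theorem and \eqref{doub} give
$$
\int_B\eta_{k,l}\,d\mu\le C\sum_{Q\in\St_k,\ Q^*\cap2B\ne\emptyset}\mu(Q^*).
$$
For fixed $k$, the factors $\rho^{-\alpha(l-j)}$ with $j\le k\le l$ have bounded sum. Summing over $k\le J$ by Proposition \ref{stop}(i) proves \eqref{carl}. From \eqref{Gam} and \eqref{carl} we get $\|\sigma\|_{\mathcal C}\le C\e=C\lambda/p$.

\emph{Convergence.} By \eqref{fub}, \eqref{Gam} and \eqref{carl}, the series $\sum_jb_j$ converges absolutely in $L^1_{\rm loc}$, and the last two terms in \eqref{tele} tend to $0$ in $L^1_{\rm loc}$ as $J\to-\infty$. Hence $\sum_{j<K}T_{2^j}\sigma_j=h_K=f-g$ in $L^1_{\rm loc}$.

If $f\in L^p$, then $Y_K\in L^1$, so $\Sigma:=\sum_{k<K}\sum_{Q\in\St_k}\mu(Q^*)$ is finite by Proposition \ref{stop}(i). The last computation, with $X$ in place of $B$, gives $\sum_j\|\sigma_j\|_1\le C\sum_j\int_X\Gamma_j\,d\mu\le C\e\Sigma$.

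Finally let $p=q>1$ and $f\in L^q$. The function $H_J$ vanishes outside $\bigcup_{J<k<K}E_k^*$, so \eqref{H3} gives $\|H_J\|_q\le\|f\|_q+C\lambda\Sigma^{1/q}$. Thus $\sigma_j\in L^q$. By (A1), the partial sums $P_JH_{J-1}$ are bounded in $L^q$. Since they converge in $L^1_{\rm loc}$, they converge weakly in $L^q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{max}]
In this proof constants may depend on the bounds assumed for $L$. The operator $L^*$ satisfies (A1) and (A2) with $q=m=2$ and every $\delta$. Fix $M>n/4$ and write $\Theta_t=t^2Le^{-t^2L}$.

We first recall the standard molecular estimate (compare \cite{HM,HLMMY}): if $\phi\in L^2$ is supported in a ball $B$ of radius $r$ and $a=(I-e^{-r^2L})^M\phi$, then
\begin{equation}\label{mol}
\|S_La\|_1\le C\mu(B)^{1/2}\|\phi\|_2 .
\end{equation}
On $8B$ use the $L^2$ bound. For $i\ge3$, let $O_t=\{y:d(y,B)\ge2^{i-2}r\}$ if $t\le2^{i-1}r$, and $O_t=X$ otherwise. Then
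$$
\|S_La\|^2_{L^2(2^{i+1}B\setminus2^iB)}\le C\int_0^\infty\|\Theta_ta\|^2_{L^2(O_t)}\frac{dt}t .
$$
For $t<r$, expanding $(I-e^{-r^2L})^M$ gives $\|\Theta_ta\|_{L^2(O_t)}\le C(t/r)^2e^{-c4^i}\|\phi\|_2$. For $t\ge r$, the identity
$$
\Theta_ta=\int_{[0,r^2]^M}t^2L^{M+1}e^{-(t^2+s_1+\dots+s_M)L}\phi\,ds
$$
gives $\|\Theta_ta\|_{L^2(O_t)}\le C(r/t)^{2M}e^{-c4^ir^2/t^2}\|\phi\|_2$. So the $L^2$ norm of $S_La$ on the annulus is at most $C2^{-2Mi}\|\phi\|_2$. Since $2M>n/2$, \eqref{mol} follows from the Cauchy--Schwarz inequality.

Now let $u\in L^2$ with $\mathcal N_Lu\in L^1$, and fix $\Delta=B(x_0,R)$. The formula
$$
\mathfrak p(v)=\int_\Delta\Big(\int_0^R\av{\Theta_tv}{2,B(x,t)}^2\frac{dt}t\Big)^{1/2}d\mu(x)
$$
defines a continuous seminorm on $L^2$. By the Hahn--Banach theorem there is $f\in L^2$ with $(u,f)=\mathfrak p(u)$ and $|(v,f)|\le\mathfrak p(v)$ for all $v\in L^2$. By \eqref{mol}, the seminorm $[f]_2$ associated with $L^*$ is at most $C$.

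Suppose that $v$ is supported in a ball $B$ with $r_B\ge R$, and let $D=d(B,2\Delta)$. We use the $L^2$ bound for $S_L$ if $D\le R$, and the Davies--Gaffney bound for $\Theta_t$ if $D>R$. In both cases
$$
\mathfrak p(v)^2\le C\mu(\Delta)\int_0^R\|\Theta_tv\|_{L^2(2\Delta)}^2\frac{dt}t\le C\mu(\Delta)e^{-cD^2/R^2}\|v\|_2^2\le C\mu(B)\|v\|_2^2,
$$
because $\mu(\Delta)\le C(1+D/R)^n\mu(B)$. Hence $\av f{2,B}\le C$ for $r_B\ge R$.

Theorem \ref{bal}, applied to $L^*$ with $p=q=2$, now gives
$$
\mathfrak p(u)=(u,g)+\sum_{j<K}(e^{-2^jL}u,\sigma_j),\qquad\|g\|_\infty+\|\sigma\|_{\mathcal C}\le C,
$$
with $C$ independent of $R$. By Fubini's theorem, $\|e^{-tL}u\|_1\le C\|\mathcal N_Lu\|_1$ for all $t>0$. So $\|u\|_1\le C\|\mathcal N_Lu\|_1$ by Fatou's lemma, and this controls $(u,g)$. The series is at most
$$
C\sum_{j<K}\int_X\av{e^{-2^jL}u}{2,B_j(y)}\,\av{\sigma_j}{2,B_j(y)}\,d\mu(y)\le C\|\sigma\|_{\mathcal C}\|\mathcal N_Lu\|_1 .
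$$
The last step is Carleson's embedding theorem, that is, the Vitali covering argument applied to the level sets of $\mathcal N_Lu$. Thus $\mathfrak p(u)\le C\|\mathcal N_Lu\|_1$. Letting $R\to\infty$ finishes the proof.
\end{proof}

\section{Further discussions}

1) Condition (A4) cannot be dropped from Theorem \ref{main}(iii), even for self-adjoint operators. Take $X=\mathbb R$, $L=I$, $q=m=2$ and $M=1$. Then (A1)--(A3) hold, and $\|F\|_{\BMO_L}\le\|F\|_2$. The function $f(x)=|x|^{-1/4}\one_{(-1,1)}(x)$ lies in $L^2$, so its distance to $L^\infty$ is zero. But $f$ is not exponentially integrable on $(-1,1)$, so $\e_L(f)=\infty$.

2) Each part of Theorem \ref{main} covers operators outside Theorem A.
\begin{itemize}
\item Part (i) applies to $-\operatorname{div}A\nabla$ with bounded, complex, uniformly elliptic coefficients on $\mathbb R^n$, in every dimension.
\item Part (ii) applies to the Laplace--Beltrami operator of every complete Riemannian manifold satisfying \eqref{doub}. No heat kernel estimate is needed.
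\item Part (iii) applies to $-\Delta+iV$ with $V$ real and locally bounded, although the semigroup need not be analytic. It also applies to higher order and sub-Gaussian kernel bounds, and to the Poisson semigroup of any operator as in Theorem A. For the last case, \cite[Section 7]{CDLSY} assumed that $X$ is Ahlfors regular.
\end{itemize}

3) The Helson--Szeg\H o theorem for Riesz transforms associated with $L$, proposed in \cite[Section 7]{CDLSY}, is not addressed here. We also do not know whether the restriction $\delta>n(1-1/q)$ in Theorem \ref{bal} is necessary. It is void when $q=1$.

\begin{thebibliography}{99}

\bibitem{BM} F. Bernicot and J. M. Martell, Self-improving properties for abstract Poincar\'e type inequalities, arXiv:1107.2260.

\bibitem{BZ} F. Bernicot and J. Zhao, Abstract framework for John--Nirenberg inequalities and applications to Hardy spaces, arXiv:1003.0591.

\bibitem{BB} P. L. Butzer and H. Berens, \emph{Semi-groups of operators and approximation}, Springer, 1967.

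\bibitem{C} L. Carleson, Two remarks on $H^1$ and BMO, \emph{Adv. Math.} 22 (1976), 269--277.

\bibitem{CDLSY} P. Chen, X. T. Duong, J. Li, L. Song and L. Yan, The Garnett--Jones theorem on BMO spaces associated with operators and applications, arXiv:2304.08606.

\bibitem{CR} R. R. Coifman and R. Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.

\bibitem{DY} X. T. Duong and L. Yan, New function spaces of BMO type, the John--Nirenberg inequality, interpolation, and applications, \emph{Comm. Pure Appl. Math.} 58 (2005), 1375--1420.

\bibitem{GJ1} J. B. Garnett and P. W. Jones, The distance in BMO to $L^\infty$, \emph{Ann. of Math.} 108 (1978), 373--393.

\bibitem{GJ2} J. B. Garnett and P. W. Jones, BMO from dyadic BMO, \emph{Pacific J. Math.} 99 (1982), 351--371.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates, \emph{Mem. Amer. Math. Soc.} 214 (2011), no. 1007.

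\bibitem{HM} S. Hofmann and S. Mayboroda, Hardy and BMO spaces associated to divergence form elliptic operators, \emph{Math. Ann.} 344 (2009), 37--116.

\bibitem{JT} B. Jawerth and A. Torchinsky, Local sharp maximal functions, \emph{J. Approx. Theory} 43 (1985), 231--270.

\bibitem{JN} F. John and L. Nirenberg, On functions of bounded mean oscillation, \emph{Comm. Pure Appl. Math.} 14 (1961), 415--426.

\bibitem{J} P. W. Jones, Factorization of $A_p$ weights, \emph{Ann. of Math.} 111 (1980), 511--530.

\bibitem{NS} M. Nielsen and H. \v Siki\'c, The Garnett--Jones distance theorem for rectangles, arXiv:2611.27448.

\bibitem{SY1} L. Song and L. Yan, A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates, arXiv:1503.03624.

\bibitem{SY2} L. Song and L. Yan, Maximal function characterizations for Hardy spaces associated to nonnegative self-adjoint operators on spaces of homogeneous type, arXiv:1605.07701.

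\bibitem{V} N. Th. Varopoulos, A probabilistic proof of the Garnett--Jones theorem on BMO, \emph{Pacific J. Math.} 90 (1980), 201--221.

\bibitem{W} J. M. Wilson, Green's theorem and balayage, \emph{Michigan Math. J.} 35 (1988), 21--27.

\end{thebibliography}

\end{document}
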